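\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}
\def\Pro{\mathbb{P}}
\def\Qro{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\e{\varepsilon}
\def\1{\mathbf{1}}
\def\cG{\mathcal{G}}
\def\cZ{\mathcal{Z}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\def\cP{\mathcal{P}}

\begin{document}
\title{Rare event simulation for nonlinear SPDEs:\\ a spectral gap dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the exit probabilities of a semilinear stochastic partial differential equation (SPDE) with additive noise of size $\sqrt\e$ can be estimated, to small relative error, at a cost polynomial in $1/\e$. We only assume bounds on two derivatives of the nonlinearity, so the noiseless dynamics may be non-gradient, multistable or chaotic. The time horizon is arbitrary. If the gaps in the spectrum of the linear part are unbounded, the rare event takes place near a finite dimensional manifold of states and momenta, and an importance sampling scheme built on this manifold has polynomial cost, uniformly in the horizon. If the gaps are bounded, no algorithm has polynomial worst case cost. Cost $\exp(C\log^2(1/\e))$ is enough in every case. The costs include the discretization and the construction of the change of measure.
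\end{abstract}

\section{Introduction}
Let $H$ be a Hilbert space with orthonormal basis $\{e_k\}_{k\ge1}$ and norm $|\cdot|$, and let $w$ be a cylindrical Wiener process on $H$. We study the equation
\begin{equation}\label{eq:X}
dX^\e(t)=\big(AX^\e(t)+F(X^\e(t))\big)dt+\sqrt\e\,B\,dw(t),\qquad X^\e(0)=0.
\end{equation}
Here $Ae_k=-\alpha_ke_k$ with $0<\alpha_1\le\alpha_2\le\cdots$, and $B$ is a bounded operator with $Be_k=\lambda_ke_k$, $\lambda_k>0$. We write $Q=B^2$.

\begin{assumption}\label{a:eig}
For some $\sigma\in(0,1)$ we have $\alpha_k\ge\sigma k^\sigma$ and $\sum_k\lambda_k^2\alpha_k^{\sigma-1}<\infty$.
\end{assumption}

\begin{assumption}\label{a:dom}
The domain is $D=\{\Phi<0\}$, where $\Phi:H\to\mathbb R$ has a bounded Lipschitz gradient, $\Phi(0)<0$, $\nabla\Phi\ne0$ on $\{\Phi=0\}$, and $\Phi\ge1$ outside a ball $\{|x|<L\}$.
\end{assumption}

The domain may be a ball, or a large ball from which a neighborhood of a second attractor has been removed. The quantity to be estimated is
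\[
\theta^\e(T)=\Pro\big(X^\e(t)\notin D\text{ for some }t\le T\big),\qquad T\ge1.
\]

Fix $\gamma\in[0,1)$. For $\Lambda>0$, let $\mathscr F_\Lambda$ be the class of G\^ateaux differentiable maps $F:H\to H$ with
\begin{equation}\label{eq:class}
|F(x)|\le\Lambda,\qquad\|F'(x)\|\le\Lambda,\qquad|(F'(x)-F'(y))^\star p|\le\Lambda|x-y|\,|(-A)^\gamma p|.
\end{equation}
Only the values of $F$ on $D$ matter, so bounds on a large ball are enough. With $H=L^2$ in dimension $d\le3$ and $\gamma>d/4$, this covers reaction-diffusion systems whose reaction term has bounded first and second derivatives. With $H=H^s$, $s>d/2$, it covers polynomial reaction terms on closed manifolds.

Standard Monte Carlo needs about $1/\theta^\e(T)$ trajectories of length $T$, and this cost is typically exponential in $1/\e$. For $F=0$, Salins and Spiliopoulos \cite{SS} showed that a gap between $\alpha_1$ and $\alpha_2$ confines the exit from a ball to the direction $e_1$. They used this to construct importance sampling schemes that are stable in the dimension and in $T$. For nonlinear equations they left two problems open: to find a low dimensional manifold that carries the rare event, if there is one, and to build an efficient scheme on it when it is not affine. We solve both problems when the gaps of $A$ are unbounded. We also show that this condition is necessary for polynomial cost, whatever the method.

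We count the total cost. An algorithm receives $\e$ and $T$. It pays one unit for an arithmetic operation, comparison or elementary function on real numbers, for a normal or uniform random number, and for reading $\alpha_k$ or $\lambda_k$. It also pays one unit for a \emph{query}, which returns a coordinate of $F$, $F'$, $\Phi$ or $\nabla\Phi$ at a point with finitely many nonzero coordinates. The algorithm may be designed for given $A,B,\Phi,\gamma,\Lambda$, but it learns about $F$ only through queries. Assumption \ref{a:eig} is in force throughout.

\begin{Theorem}\label{T:upper}
Let Assumption \ref{a:dom} hold and fix $\Lambda,\kappa>0$. There are constants $C,\e_0>0$ and an algorithm that, for all $F\in\mathscr F_\Lambda$, $\e<\e_0$ and $T\ge1$, returns $\hat\theta$ with
\[
\Pro\big(|\hat\theta-\theta^\e(T)|\le\e^\kappa\theta^\e(T)\big)\ge3/4 .
\]
Its cost is at most $\exp(C\log^2(1/\e))$. If $\sup_k(\alpha_{k+1}-\alpha_k)=\infty$, its cost is at most $\e^{-C}$.
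\end{Theorem}

\begin{Theorem}\label{T:lower}
Suppose that $\sup_k(\alpha_{k+1}-\alpha_k)<\infty$. There are a domain satisfying Assumption \ref{a:dom} and a number $\Lambda$ with the following property. Consider any algorithm that, for all $F\in\mathscr F_\Lambda$ and $T\ge1$, returns $\theta^\e(T)$ within a factor $2$ with probability at least $3/4$. Its expected number of queries, in the worst case over $F$ and $T$, grows faster than every power of $1/\e$. If the $\lambda_k$ decay at most polynomially, this number is at least $\exp(\log^{1+c}(1/\e))$ for some $c>0$ and all small $\e$.
\end{Theorem}

Thus \emph{polynomial cost is attainable for all domains and all $\Lambda$ if and only if the spectral gaps of $A$ are unbounded}. For $A=\Delta-1$ the gaps are unbounded on an interval, on the square two-dimensional torus and on spheres. They are bounded on the cubic three-dimensional torus. The nonlinearities used for Theorem \ref{T:lower} are nonlocal. The exponent $C$ that our proof of Theorem \ref{T:upper} gives is large, and we make no claim about practical performance.

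In finite dimensions, efficient changes of measure are built from subsolutions \cite{DW} or from optimal controls \cite{VW}. The effect of long horizons near a rest point is analyzed in \cite{DSZ}, and for splitting in \cite{BDS}. The method of \cite{SS} was extended to nonlinear equations in \cite{GSS}, for neighborhoods of a stable equilibrium that shrink with $\e$, so that the dynamics can be linearized. Samplers built around a minimizer of the action are studied in \cite{Eb,LRSS,WKT}. The sharp analysis in \cite{LRSS} is finite dimensional, assumes a unique nondegenerate minimizer, and excludes metastable transitions. Eyring--Kramers formulas give transition times under structural hypotheses, for gradient SPDEs \cite{BG,BdG} and for some non-Gibbsian diffusions \cite{EK}. Theorem \ref{T:upper} assumes nothing about the attractors or about the minimizers of the action, and the algorithm is not told what they are.

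The proof of Theorem \ref{T:upper} has three steps. First, the noise conditioned on the rare event solves the Euler--Lagrange equations of the action up to errors of Gaussian size. Second, a large gap gives these equations a finite dimensional invariant manifold. On a time block of length $O(\log(1/\e))$ their approximate solutions can therefore be covered by polynomially many controls. We sample each block from a mixture of these controls and average over all ways of joining the blocks. Third, the process nearly regenerates at polynomially many states, which reduces every horizon to a polynomial one.

Several tools are borrowed. The Girsanov transformation of the low modes is used in the ergodic theory of SPDEs \cite{EMS}. Mixtures of tilts go back to \cite{SB}, and the first step is in the spirit of \cite{EG}. The second step adapts the construction of inertial manifolds \cite{FST,Z}; see \cite{An} for linear Hamiltonian systems. The estimator is a stochastic mesh, or product-form, estimator \cite{BrG,KCJ}. The third step combines the covering argument for exponential attractors \cite{EMZ}, Nummelin splitting \cite{Nu} and entrywise perturbation of Markov chains \cite{OC}. The lower bound uses the periodic exchange of modes with which \cite{EKZ} rules out inertial manifolds, and the hidden bump argument of oracle complexity \cite{NY}.

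Section \ref{S:contr} rewrites \eqref{eq:X} relative to a contractive equation. Sections \ref{S:calc} and \ref{S:man} carry out the first two steps, and Section \ref{S:IS} analyzes the estimator. Section \ref{S:long} treats long horizons and proves Theorem \ref{T:upper}. Section \ref{S:lower} proves Theorem \ref{T:lower}, and Section \ref{S:concl} lists open problems. The appendices contain a lemma on finite chains and the discretization.

\section{Change of measure to a contractive equation}\label{S:contr}
We write $\ell=\log(1/\e)$ and $\delta=\e^{\kappa+1}$, and $\e$ is always small. Outside Section \ref{S:lower}, the constants $C,c>0$ depend only on $A,B,\Phi,\gamma,\Lambda,\kappa$, unless we say otherwise. The projection on the span of $e_1,\dots,e_N$ is $\Pi_N$.

\subsection{The density and its derivatives}
Choose $N_0$ with $\alpha_{N_0+1}\ge\Lambda+1$ and put $G=F-(\Lambda+1)\Pi_{N_0}$. Let $g(x)$ be a smooth compactly supported function of $\Pi_{N_0}x$ that equals $\frac{\Lambda+1}2|B^{-1}\Pi_{N_0}x|^2$ when $|\Pi_{N_0}x|\le L$. Then $G+Q\nabla g=F$ on $D$, so we may replace $F$ by $G+Q\nabla g$ in \eqref{eq:X}, and we do so. The new drift is the sum of the operator $A-(\Lambda+1)\Pi_{N_0}\le-(\Lambda+1)$ and a bounded Lipschitz map.

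We identify a forcing $u$ with the continuous path $Z^u(t)=\int_0^te^{(t-s)A}Bu(s)ds$. Under $\Pro$ the forcing is $u=\sqrt\e\,\dot w$. Let $Y_t(x,u)$ be the mild solution of
\[
\dot Y=AY+G(Y)+Bu,\qquad Y_0=x.
\]
Gr\"onwall's inequality gives
\begin{equation}\label{eq:contr}
|Y_t(x',u+h)-Y_t(x,u)|\le e^{-t}|x'-x|+|Z^h(t)|+C\int_0^te^{-(t-s)}|Z^h(s)|ds .
\end{equation}
We write $(\cdot,\cdot)$ and $|\cdot|_2$ for the inner product and norm of $L^2(dt;H)$. If $p$ is a mild solution of $-\dot p=Ap+\varphi$ on $[s,t]$ with $\varphi\in L^1$, we extend the pairing over $[s,t]$ to all forcings by
\begin{equation}\label{eq:pair}
(Bp,u)=\langle p(t),Z^u(t)\rangle-\langle p(s),Z^u(s)\rangle+\int_s^t\langle\varphi,Z^u\rangle .
\end{equation}
For deterministic $p$ this is the Wiener integral. Since \eqref{eq:pair} is defined path by path, $p$ is also allowed to depend on $u$.

\begin{Lemma}\label{L:rho}
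Let $U=\langle\nabla g,Ax+G\rangle+\frac12|B\nabla g|^2+\frac\e2\mathrm{Tr}(Q\nabla^2g)$ and
\[
\rho_t(x,u)=\exp\Big(\frac1\e\Big[g(Y_t)-g(x)-\int_0^tU(Y_s)ds\Big]\Big).
\]
Let $\Qro_x$ have density $\rho_t(x,\cdot)$ with respect to $\Pro$ on each $[0,t]$. Under $\Qro_x$, the path $Y(x,u)$ has the law of $X^\e$ started at $x$. The gradient of $U$ is bounded and Lipschitz, with constants at most $C$.
\end{Lemma}
\begin{proof}
By It\^o's formula for $g(Y)$, $\rho_t$ is the Girsanov density that adds the bounded drift $B\nabla g(Y)$ to $u$. The last statement follows from \eqref{eq:class}, because $\nabla g$ takes values in $\Pi_{N_0}H$ and vanishes when $\Pi_{N_0}x$ is large.
\end{proof}

Given a horizon $t_*$, a \emph{smooth functional} is one of the form
\[
J(x,u)=\Psi(Y_{t_*})-\int_0^{t_*}W(t,Y_t)dt,
\]
where $\nabla\Psi$ and $\nabla W(t,\cdot)$ are bounded and Lipschitz with constants at most $C$. Its \emph{adjoint} $p^J$ is the mild solution of
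\begin{equation}\label{eq:adj}
-\dot p=Ap+G'(Y)^\star p-\nabla W(t,Y),\qquad p(t_*)=\nabla\Psi(Y_{t_*}).
\end{equation}
We write $p^\Phi$ for the adjoint of $\Phi(Y_{t_*})$.

Let $t_1$ be a small constant with $1/t_1\in\mathbb N$, to be fixed later. Let $\mathbb G$ consist of $t_*$ and the multiples of $t_1$ in $[0,t_*]$. On $[0,t_*]$ define
\[
\vartheta(t)=1+(t_*-t)^{-\gamma},\qquad\varpi=\vartheta(t)dt+\text{counting measure on }\mathbb G,\qquad\|h\|^2=\int|Z^h|^2d\varpi .
\]
Unit intervals have bounded $\varpi$-measure, and therefore $\|h\|\le C|h|_2$.

\begin{Lemma}\label{L:exp}
A smooth functional is $C$-Lipschitz in $x$. Its adjoint $p$ at $(x,u)$ satisfies $|p|\le C$ and $|(-A)^\gamma p|\le C\vartheta$, and
\[
\big|J(x',u+h)-J(x,u)-\langle p(0),x'-x\rangle-(Bp,h)\big|\le C\big(|x'-x|^2+\|h\|^2\big).
\]
The constants do not depend on $t_*$ or $t_1$.
\end{Lemma}
\begin{proof}
The Lipschitz bound follows from \eqref{eq:contr}. The linear part of \eqref{eq:adj} contracts at rate one, so $|p|\le C$. The smoothing of $e^{tA}$ then bounds $(-A)^\gamma p$. Let $d=Y(x',u+h)-Y(x,u)$. By duality,
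\[
\langle p(t_*),d(t_*)\rangle-\int\langle\nabla W,d\rangle=\langle p(0),d(0)\rangle+(Bp,h)+\int\langle p,G(Y+d)-G(Y)-G'(Y)d\rangle .
\]
By \eqref{eq:class} and Taylor's formula, the error in the statement is at most $C|d(t_*)|^2+C\int\vartheta|d|^2dt$. Now apply \eqref{eq:contr}.
\end{proof}

\subsection{Behavior near the boundary}
From any point of $D$, the first coordinate of $X^\e(1)$ is a bounded variable plus a Gaussian variable of variance $c\e$. Hence there is $V_0\ge1$ such that the process leaves $D$ within unit time with probability at least $e^{-V_0/\e}$. If $T>e^{2V_0/\e}$, the algorithm may simply return $1$. From now on
\begin{equation}\label{eq:beta}
T\le e^{2V_0/\e},\qquad\theta^\e(T)\ge e^{-V_0/\e},\qquad\beta:=e^{-5V_0/\e}.
\end{equation}
Additive errors of size $\e^{-C}T\beta$ are then negligible compared with $\delta\theta^\e(T)$.

Call a starting point $y$ \emph{admissible} if $|(-A)^{1/2}y|\le C_0$. The constant $C_0$ comes from Lemma \ref{L:net}, whose proof does not use this subsection. Call $u$ \emph{regular} if, on the time interval considered, $Y=Y(y,u)$ satisfies
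\[
|(-A)^{\sigma/8}Y_t|\le C_1,\qquad|Y_t-Y_s|\le C_1|t-s|^{\sigma/8}.
\]
By Assumption \ref{a:eig}, the corresponding norms of the stochastic convolution on unit intervals have uniformly Gaussian tails \cite[Chapters 2 and 5]{DZ}. So we can fix $C_1$ such that, for every admissible $y$,
\begin{equation}\label{eq:reg}
\Qro_y\big(u\text{ is not regular on }[0,e^{3V_0/\e}]\big)\le\beta .
\end{equation}

\begin{Lemma}\label{L:push}
There are $N_1\in\mathbb N$ and $c_0,t_0>0$, with $1/t_0\in\mathbb N$, such that the sets of controls
\[
\cP_k=\{\pm\1_{[(k-1)t_0,(k+1)t_0]}\,e_j:\ j\le N_1\},\qquad k\ge1,
\]
cut off at the horizon, have the following properties. If $u$ is regular, then $|(v,u)|\le C$ for all $v\in\cP_k$. If also $t_*\in[kt_0,(k+1)t_0]$ and $|\Phi(Y_{t_*})|\le c_0$, then $(Bp^\Phi,v)\ge c_0$ for some $v\in\cP_k$. Finally, a regular path from $0$ has $\Phi<-c_0$ on $[0,t_0]$.
\end{Lemma}
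\begin{proof}
The first claim follows from $Bu=\dot Y-AY-G(Y)$, and the last from H\"older continuity. Regular paths stay in a fixed compact set. On the part of this set where $|\Phi|$ is small, Assumption \ref{a:dom} gives $\max_{j\le N_1}|\langle\nabla\Phi,e_j\rangle|\ge c$ for some $N_1$. For $j\le N_1$ we have $\langle p^\Phi(t),e_j\rangle=\langle\nabla\Phi(Y_{t_*}),e_j\rangle+O(t_*-t)$. Choose $t_0$ small and then $c_0$ small.
\end{proof}

We require that $t_1$ divides $t_0$. The next lemma shows that small errors in locating the boundary do not matter, however long the horizon is.

\begin{Lemma}\label{L:level}
Let $M(u)=\sup_{t\le T}\Phi(Y_t(0,u))$. Then $\Qro_0(|M|\le\e\delta)\le C\delta\,\theta^\e(T)+\beta$.
\end{Lemma}
\begin{proof}
For $v\in\cP_k$, let $\mathcal A_{k,v}$ be the set of regular $u$ with $|M|\le\e\delta$ whose supremum is attained at some $t_*\in[kt_0,(k+1)t_0]$ with $(Bp^\Phi,v)\ge c_0$. By Lemma \ref{L:push}, these sets cover the regular part of the event. For $u\in\mathcal A_{k,v}$ and $C'\e\delta\le s\le\e$, Lemma \ref{L:exp} gives $\Phi(Y_{t_*}(0,u+sv))>\e\delta$.

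Consequently the sets $\mathcal A_{k,v}+jC'\e\delta v$, $1\le j\le1/(C'\delta)$, are disjoint. On each of them, the first passage of $\Phi$ above $\e\delta$ occurs in $[(k-1)t_0,(k+1)t_0]\cap[0,T]$. Each has probability at least $c\,\Qro_0(\mathcal A_{k,v})$, because a shift by $sv$ with $s\le\e$ changes both $\rho_T$ and the Cameron--Martin factor by bounded factors. Sum over $j$, $v$ and $k$, and use \eqref{eq:reg}.
\end{proof}

\section{Calculus of variations for the conditioned noise}\label{S:calc}
Sections \ref{S:calc}--\ref{S:IS} use the following setting. Fix $b\ge1$, on which the constants in these sections may depend. Let $m\in[\ell,b\ell]$ be an integer and let $t_*\le\e^{-b}$. Divide $[0,t_*]$ into $a=\lceil t_*/m\rceil$ \emph{blocks} of length $m$, the last of which may be shorter. We write $u_k$ for the restriction of $u$ to block $k$, extended by zero.

Let $y$ be admissible, with $y=0$ if $t_*<t_0$. Let $J(u)=J(y,u)$ be a smooth functional such that $e^{J/\e}\le\rho_{t_*}(y,\cdot)$. Consider the weight
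\begin{equation}\label{eq:fbar}
\bar f(u)=e^{J(u)/\e}\prod_{k=2}^ar_k(u_{k-1},u_k),\qquad\tfrac12\le r_k\le1,
\end{equation}
where the $r_k$ are only assumed measurable.

There are two cases. In the \emph{free case}, $t_*\ge m$ and $E^\pm$ is the set of all forcings. In the \emph{exit case}, $E^\pm=\{\Phi(Y_{t_*})\ge c_*\pm\e\}$ for a level $|c_*|\le\e$. Put
\[
E=\{u\in E^-:u\text{ is regular}\},\qquad\cZ=\E\big[\bar f\,(\1_{E^+}+\beta)\big].
\]
If $t_*<t_0$ then $E$ is empty, so we assume $t_*\ge t_0$ when we prove statements about $E$.

A critical point of $\frac12|u|_2^2-J(u)$ under the exit constraint satisfies $u=B(p^J+\mu p^\Phi)$ for some multiplier $\mu$. We show that this equation nearly holds for a typical conditioned noise.

\begin{Theorem}\label{T:EL}
There is a measurable map $\mu:E\to[-C,C]$ with the following property. Let $p_u=p^J+\mu(u)p^\Phi$ and $\xi=u-Bp_u$. Then the set
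\[
\cG=\{u\in E:\ \|\xi_k\|^2\le C\e m\text{ for every block }k\}
\]
satisfies $\E[\bar f\1_{E\setminus\cG}]\le\e^{3b}\cZ$. The bound on $\mu$ does not depend on $t_1$.
\end{Theorem}

The proof rests on a one-sided second order bound for the logarithm of the weight. The indicator of $E^+$ has no such bound, so we first spread it in finitely many directions. Take $k_*$ with $t_*\in[k_*t_0,(k_*+1)t_0]$ and set
\[
\tilde f(u)=\sum_{v\in\cP_{k_*}}\ \sum_{s\in\e\mathbb Z,\,|s|\le1}\big[\bar f(\1_{E^+}+\beta)\big](u+sv)\,\exp\Big(-\frac s\e(v,u)-\frac{s^2}{2\e}|v|_2^2\Big).
\]
By the Cameron--Martin formula each term has mean $\cZ$. Hence
\begin{equation}\label{eq:mass}
\E\tilde f\le C\cZ/\e .
\end{equation}

\begin{Lemma}\label{L:semi}
The map $\mu$ can be chosen so that, for every $u\in E$ and every forcing $h$ supported in at most $j$ blocks,
\begin{equation}\label{eq:semi}
\tilde f(u+h)\ge c\,4^{-j}\,\bar f(u)\exp\Big(\frac1\e(Bp_u,h)-\frac C\e\|h\|^2\Big).
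\end{equation}
\end{Lemma}
\begin{proof}
We keep one term of $\tilde f(u+h)$. Passing from $u$ to $u+h+sv$ changes at most $2j+3$ of the factors $r_k$, which accounts for $c4^{-j}$. By \eqref{eq:contr}, $\Phi(Y_{t_*})$ is Lipschitz for $\|\cdot\|$, so $|(Bp^\Phi,h)|\le C\|h\|$. By \eqref{eq:pair}, $|(v,h)|\le C\|h\|$ for $v\in\cP_{k_*}$.

In the free case, or if $\Phi(Y_{t_*})>c_0$, put $\mu=0$. Otherwise $|\Phi(Y_{t_*})|\le c_0$. We then take the first $v$ given by Lemma \ref{L:push} and define $\mu$ by
\begin{equation}\label{eq:mu}
(Bp^J,v)+\mu(Bp^\Phi,v)=(v,u).
\end{equation}
That lemma gives $|\mu|\le C$.

Let $c_1>0$ be a small constant. If $\|h\|>c_1$, take $s=0$. Then \eqref{eq:semi} follows from Lemma \ref{L:exp} and the inequality $\e\log\beta\ge\mu(Bp^\Phi,h)-C\|h\|^2$. If $\|h\|\le c_1$ and we are in the free case or $\Phi(Y_{t_*})>c_0$, then $u+h\in E^+$, and $s=0$ works again.

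In the remaining case let $s_0=-(Bp^\Phi,h)/(Bp^\Phi,v)$. Let $s$ be the smallest multiple of $\e$ above $s_0+C'(\|h\|^2+\e)$. By Lemma \ref{L:exp},
\[
\Phi(Y_{t_*}(y,u+h+sv))\ge c_*-\e+c_0(s-s_0)-C(\|h\|^2+s^2)\ge c_*+\e
\]
if $C'$ is large and then $c_1$ is small. So $u+h+sv\in E^+$. By the same lemma,
\[
J(u+h+sv)-s(v,u+h)-\tfrac{s^2}2|v|_2^2\ge J(u)+(Bp^J,h)+s\big[(Bp^J,v)-(v,u)\big]-C(\|h\|^2+\e).
\]
By \eqref{eq:mu}, the third term on the right equals $-s\mu(Bp^\Phi,v)=\mu(Bp^\Phi,h)+O(\|h\|^2+\e)$. This proves \eqref{eq:semi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:EL}]
Let $h\in L^2$ be deterministic and supported in block $k$. Multiply \eqref{eq:semi} by $\exp(-(h,u)/\e-|h|_2^2/2\e)$ and integrate over $E$. The Cameron--Martin formula and \eqref{eq:mass} give
\begin{equation}\label{eq:subg}
\E\big[\bar f\1_E\,e^{-(h,\xi)/\e}\big]\le C\e^{-1}\cZ\,e^{C|h|_2^2/\e}.
\end{equation}
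The map $\mathcal M:h\mapsto Z^h$, from $L^2$ of the block into $L^2(\varpi;H)$, has norm at most $C$. Its squared Hilbert--Schmidt norm is at most $Cm$, since $\sum\lambda_k^2/\alpha_k<\infty$.

Let $\{\phi_i\}$ be an orthonormal basis of $L^2(\varpi;H)$ and let $n_i$ be independent standard normal variables. As in \cite{HKZ}, insert $h=c\sqrt\e\sum_{i\le n}n_i\mathcal M^\star\phi_i$ in \eqref{eq:subg}, average over the $n_i$, and let $n\to\infty$. For small $c$ this gives
\[
\E\big[\bar f\1_E\exp(c^2\|\xi_k\|^2/2\e)\big]\le C\e^{-1}e^{Cm}\cZ .
\]
Since $m\ge\ell$, Markov's inequality and a sum over the blocks complete the proof.
\end{proof}

Put $\zeta=Z^\xi$. After the end of block $k$, which is a point of $\mathbb G$, the path $Z^{\xi_k}$ decays exponentially. Hence on $\cG$, for every closed block and every set $S$ of blocks,
\begin{equation}\label{eq:zeta}
\int_{\text{block}}|\zeta|^2d\varpi\le C\e m,\qquad\Big\|\sum_{k\in S}\xi_k\Big\|^2\le C\e m|S| .
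\end{equation}

\section{Finite dimensional reduction of the conditioned trajectories}\label{S:man}
Let $\cN=\e^{-C}$ if the gaps of $A$ are unbounded, and $\cN=e^{C\ell^2}$ otherwise. The density of the shift by $v$ on block $k$ is
\[
\cL_k(v,u)=\exp\Big(\frac1\e(v_k,u)-\frac1{2\e}|v_k|_2^2\Big).
\]

\begin{Theorem}\label{T:lib}
For each block $k$ there is a family $\cV_k$ of at most $\cN$ uniformly bounded controls such that
\[
\cL_k(Bp_u,u)\le\e^{-C}\max_{v\in\cV_k}\cL_k(v,u)\qquad\text{for all }u\in\cG .
\]
The families do not depend on $c_*$ or on the factors in \eqref{eq:fbar}.
\end{Theorem}

The controls are pieced together from solutions of a Hamiltonian system. Let $\pi_t$ be the nearest point projection onto the closed convex set $\{|(-A)^\gamma p|\le C\vartheta(t)\}$, where $C$ is so large that this set always contains $p_u(t)$. Put
\[
R(t,x,p)=G'(x)^\star\pi_tp-\nabla W(t,x).
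\]
By \eqref{eq:class}, $R$ is Lipschitz with constant $C\vartheta(t)$ in $x$ and $C$ in $p$. For $u\in E$, the pair $(x,p)=(Y-\zeta,p_u)$ solves
\begin{equation}\label{eq:ham}
\begin{aligned}
\dot x&=Ax+G(x+\zeta)+Qp,&x(0)&=y,\\
-\dot p&=Ap+R(t,x+\zeta,p),&p(t_*)&=\nabla(\Psi+\mu\Phi)\big(x(t_*)+\zeta(t_*)\big).
\end{aligned}
\end{equation}

Write $\Pi=\Pi_N$ and $\Pi^\perp=I-\Pi$. We set $\zeta=0$, keep the boundary conditions for the high modes, and prescribe the low modes $z=(z^x,z^p)\in(\Pi H)^2$ at a time $s\in\mathbb G$. This is the fixed point problem
\begin{equation}\label{eq:LP}
\begin{aligned}
x(t)={}&e^{(t-s)A}z^x+\int_s^te^{(t-t')A}\Pi(G(x)+Qp)\,dt'\\
&+e^{tA}\Pi^\perp y+\int_0^te^{(t-t')A}\Pi^\perp(G(x)+Qp)\,dt',\\
p(t)={}&e^{(s-t)A}z^p+\int_t^se^{(t'-t)A}\Pi R\,dt'\\
&+e^{(t_*-t)A}\Pi^\perp\nabla(\Psi+\mu\Phi)(x(t_*))+\int_t^{t_*}e^{(t'-t)A}\Pi^\perp R\,dt' .
\end{aligned}
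\end{equation}
Let $s^+$ be the successor of $s$ in $\mathbb G$, and put $\mathsf e_s=\int e^{-|t-s|}|\zeta(t)|\,d\varpi(t)$. By \eqref{eq:zeta} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:es}
\sum_{s\in\mathbb G\cap\text{block}}\mathsf e_s^2\le C\e m\qquad\text{on }\cG .
\end{equation}

\begin{Lemma}\label{L:man}
If $\alpha_{N+1}-\alpha_N$ exceeds a suitable constant, then \eqref{eq:LP} has a unique solution $\Gamma_s(z,\mu)$ for all $z$ and $|\mu|\le C$. For $u\in E$, the solution of \eqref{eq:ham} satisfies
\begin{equation}\label{eq:shadow}
\sup_{[s,s^+]}\big|(x,p)-\Gamma_s(z,\mu)\big|\le C_N\big(\mathsf e_s+|z-\Pi(x,p)(s)|+|\mu-\mu(u)|\big).
\end{equation}
\end{Lemma}
\begin{proof}
Let $\bar\alpha=(\alpha_N+\alpha_{N+1})/2$ and $\alpha^\circ=(\alpha_{N+1}-\alpha_N)/2\ge1$. On continuous pairs use the norm
\[
\sup_te^{-\bar\alpha|t-s|}\big(|x(t)|+\iota|p(t)|\big),\qquad0<\iota<1 .
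\]
After multiplication by $e^{-\bar\alpha|t-s|+\bar\alpha|t'-s|}$, each of the four integral kernels has norm at most $e^{-\alpha^\circ|t-t'|}$. For the low modes this uses that $t'$ lies between $s$ and $t$. The terminal term has Lipschitz constant $C\iota$. So the right side of \eqref{eq:LP} has Lipschitz constant at most
\[
C\iota+C\iota^{-1}\sup_t\int e^{-\alpha^\circ|t-t'|}\vartheta(t')dt'\le C\iota+C\iota^{-1}(\alpha^\circ)^{\gamma-1}.
\]
This is at most $1/2$ if $\iota$ is small and then the gap is large. The solution of \eqref{eq:ham} satisfies \eqref{eq:LP} up to an error whose norm is bounded by the right side of \eqref{eq:shadow}. The contraction principle gives both claims.
\end{proof}

For fixed $\mu$, the points $\Gamma_s(z,\mu)(s)$ form a Lipschitz graph of dimension $2N$ in $H\times H$. By Theorem \ref{T:EL} and Lemma \ref{L:man}, the state and the adjoint of a typical conditioned trajectory lie within $O(\sqrt{\e\ell})$ of this graph, with $\mu=\mu(u)$, at every time of the grid. The graph plays the role that the span of $e_1$ plays in \cite{SS}.

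\begin{proof}[Proof of Theorem \ref{T:lib}]
\emph{Unbounded gaps.} Take $t_1=t_0$ and fix $N$ as in Lemma \ref{L:man}. List all $\mu\in\sqrt\e\,\mathbb Z$ and all sequences $z_s\in\sqrt\e\,\mathbb Z^{2N}$, indexed by the grid points of the block, with
\[
|\mu|\le C,\qquad|z_s|\le C,\qquad\sum_s\big|z_{s^+}-\Pi\Gamma_s(z_s,\mu)(s^+)\big|^2\le C\e m .
\]
There are $\e^{-C}$ choices for $\mu$ and the first $z_s$. The rest of the sequence is encoded by its successive deviations from the rounded predictions. These form an integer vector of dimension $O(m)$ and squared norm $O(m)$, and there are $e^{Cm}=\e^{-C}$ such vectors.

To each entry of the list associate the path $(x',p')$ that equals $\Gamma_s(z_s,\mu)$ on $[s,s^+)$. Let $\cV_k$ consist of the controls $Bp'$. For $u\in\cG$, round $\mu(u)$ and $\Pi(x,p)(s)$ to the lattice. By \eqref{eq:es} and \eqref{eq:shadow}, the result is on the list, and
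\begin{equation}\label{eq:ds}
\sum_sd_s^2\le C\e m,\qquad d_s:=\sup_{[s,s^+)}|(x,p)-(x',p')| .
\end{equation}

\emph{General spectrum.} Now prescribe $z_s$ at every grid point, and in \eqref{eq:LP} compute the low modes on each $[s,s^+)$ from $z_s$. We work with piecewise continuous pairs and the weight $e^{-|t-s|}$, for any $s$. If $\alpha_Nt_1\le1$, the Lipschitz constant is at most $C\iota+C\iota^{-1}(\alpha_{N+1}^{\gamma-1}+t_1^{1-\gamma})$. Choose $\iota$, then $N$, then $t_1$, so that this is at most $1/2$.

We obtain \eqref{eq:shadow} with $\sup_{s'}e^{-|s-s'|}|z_{s'}-\Pi(x,p)(s')|$ as its middle term. List all bounded lattice values of $\mu$ and of those $z_{s'}$ within distance $\ell$ of the block, and set the other $z_{s'}$ to zero. The list has $e^{C\ell^2}$ entries, and \eqref{eq:ds} holds again.

\emph{Comparison of the densities.} On each $[s,s^+)$, the difference $p-p'$ solves $-\partial_t(p-p')=A(p-p')+\varphi$ with $|\varphi|\le C\vartheta(d_s+|\zeta|)$. Using \eqref{eq:pair}, \eqref{eq:zeta} and \eqref{eq:ds}, with all pairings taken over the block,
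\begin{align*}
\e\log\frac{\cL_k(Bp,u)}{\cL_k(Bp',u)}&=(B(p-p'),\xi)+\tfrac12|B(p-p')|_2^2\\
&\le C\sum_s\int_{[s,s^+]}(d_s+|\zeta|)^2d\varpi\le C\e m .\qedhere
\end{align*}
\end{proof}

\section{Analysis of the importance sampling estimator}\label{S:IS}
We estimate $\E f$ for an integrand of the form
\begin{equation}\label{eq:f}
f(u)=f_1(u_1)\prod_{k=2}^af_k(u_{k-1},u_k),\qquad0\le f\le2\bar f\1_{E^-}.
\end{equation}
On block $k$, choose $v$ uniformly in $\cV_k$ and put $u_k=v+\sqrt\e\,\dot w$. This law has density $q_k=|\cV_k|^{-1}\sum_v\cL_k(v,\cdot)$. Draw $M$ samples $u_k^1,\dots,u_k^M$ for each block, all independent, and set
\[
\hat I=\frac1{M^a}\sum_{j_1,\dots,j_a=1}^M\frac{f(u_1^{j_1},\dots,u_a^{j_a})}{\prod_kq_k(u_k^{j_k})}.
\]
This estimator is unbiased. By \eqref{eq:f}, it is computed by $a$ multiplications of a vector by an $M\times M$ matrix.

\begin{Theorem}\label{T:mesh}
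With $M=\lceil\e^{-C}\cN\rceil$, we have $|\hat I-\E f|\le\e^b\cZ+\e^{-2b}\beta$ with probability at least $1-\e^b$.
\end{Theorem}
\begin{proof}
For a nonempty set $S$ of blocks, let $\E_S$ denote integration over these blocks, and let $q_S=\prod_{k\in S}q_k$. Fix $u\in\cG$. Apply \eqref{eq:semi} with $h=u'-u$, where $u'$ agrees with $u$ outside $S$, and integrate over $u'_S$. We have
\[
e^{(Bp_u,u'-u)/\e}=\prod_{k\in S}\frac{\cL_k(Bp_u,u')}{\cL_k(Bp_u,u)} .
\]
The numerator is a probability density in $u'_S$. Under it, $u'-u=\sqrt\e\,\dot w-\xi$ on $S$, so the mean of $\|u'-u\|^2$ is at most $C\e m|S|$ by \eqref{eq:zeta}. Jensen's inequality and Theorem \ref{T:lib} give
\[
\bar f(u)\le(\e^{-C}\cN)^{|S|}\,q_S(u_S)\,(\E_S\tilde f)(u_{S^c}),\qquad u\in\cG .
\]
Integrate over $u_{S^c}$ and use \eqref{eq:mass}. With $\mathcal W=\e^{-C}\cN$, we obtain
\[
f_S:=\E_{S^c}[f\1_\cG]\le\mathcal W^{|S|}\cZ\,q_S .
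\]
Also $\E[f\1_\cG]\le C\cZ/\e$, by \eqref{eq:semi} with $h=0$.

Write $\hat I=\hat I_1+\hat I_2$, according to $f=f\1_\cG+f\1_{\cG^c}$. Two terms of $\hat I_1$ with no index in common are independent. The pairs of terms whose indices agree exactly on $S$ form a fraction at most $M^{-|S|}$ of all pairs. The mean of the product of such a pair is $\E[f_S^2/q_S]$. Therefore
\[
\mathrm{Var}\,\hat I_1\le C\e^{-1}\cZ^2\big((1+\mathcal W/M)^a-1\big)\le\e^{4b}\cZ^2
\]
for $M$ as stated. The variable $\hat I_2$ is nonnegative. By Theorem \ref{T:EL} and \eqref{eq:reg}, its mean is at most $2\e^{3b}\cZ+2\beta$. The inequalities of Chebyshev and Markov finish the proof.
\end{proof}

\section{Long time horizons}\label{S:long}
The cost of $\hat I$ grows with the horizon. We remove this dependence by cutting the trajectory into cycles of polynomial length. In this section $\rho=\rho_m$. The constants in the next two lemmas do not depend on $m$, which allows us to choose $m$ afterwards.

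\subsection{Regeneration}
\begin{Lemma}\label{L:net}
There are points $y_1,\dots,y_n$, with $n\le\e^{-C}$ and $|(-A)^{1/2}y_i|\le C_0$, such that
\[
\Qro_z\big(\min_i|Y_m-y_i|\le2\sqrt\e\big)\ge\e^C\qquad\text{for all }|z|\le2/\e\text{ and }m\ge C\ell .
\]
\end{Lemma}
\begin{proof}
The noiseless time one map $\mathsf S$ satisfies $|\mathsf Sx|\le e^{-1}|x|+C$. It is Lipschitz from $H$ into the compactly embedded space $\mathrm{Dom}(-A)^{1/2}$. So there is a finite subset $\mathcal D$ of this space, independent of $F$, such that $\mathsf S$ maps every ball $\mathcal B(y,r)$ into $\bigcup_{d\in\mathcal D}\mathcal B(\mathsf Sy+rd,r/4)$.

Start from a fixed ball that contains $Y_t$ with probability at least $1/2$ for each $t\ge\ell$. Repeatedly replace each ball $\mathcal B(y,r)$ by the balls $\mathcal B(\mathsf Sy+rd,r/2)$, until the radius is at most $2\sqrt\e$. This takes $j=O(\ell)$ steps. The final centers are the $y_i$, and they are bounded in $\mathrm{Dom}(-A)^{1/2}$.

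Small balls have positive Gaussian measure. Thus, given the past, $|Y_{t+1}-\mathsf SY_t|\le\sqrt\e/2$ with probability at least $c$. Suppose that $Y_{m-j}$ is in the first ball and that this happens in each of the last $j$ steps. Then $Y_m$ is in one of the final balls.
\end{proof}

Let $\phi_i$ be the noiseless trajectory from $y_i$, and let $\chi(x)=\sqrt{1+|x|^2}-1$. Define
\[
\omega_i(x)=e^{-C_2\chi(x-y_i)/\e},\qquad\nu_i(u)=\rho(y_i,u)\exp\Big(-\frac1\e\int_0^me^{-t}\chi\big(Y_t(y_i,u)-\phi_i(t)\big)dt\Big),
\]
and write $|\nu_i|=\E\nu_i$.

\begin{Lemma}\label{L:minor}
If $C_2$ is large and $m\ge\ell$, then $\rho(x,u)\ge\frac12\omega_i(x)\nu_i(u)$ for all $x,u,i$. Moreover $\e^C\le|\nu_i|\le1$.
\end{Lemma}
\begin{proof}
Let $p$ be the adjoint of $g(Y_m)-\int_0^mU(Y)$ at $(y_i,u)$. Direct differentiation shows that $\nabla g(\phi_i)$ solves the same adjoint equation when $Y$ is replaced by $\phi_i$ and the trace term of $U$ is dropped. We subtract the two equations and use the contraction:
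\[
|p(0)-\nabla g(y_i)|\le C\int_0^me^{-t}\min(1,|Y_t-\phi_i(t)|)\,dt+C\e .
\]
By Lemma \ref{L:exp},
\[
\e\log\frac{\rho(x,u)}{\rho(y_i,u)}\ge-|p(0)-\nabla g(y_i)|\,|x-y_i|-C|x-y_i|^2 .
\]
For $|x-y_i|\le1$ the first claim follows from Young's inequality. For $|x-y_i|>1$ it follows from the Lipschitz bound in Lemma \ref{L:exp}.

For the second claim, let $\Qro'$ use the forcing $B\nabla g(\phi_i)+\sqrt\e\,\dot w$ on $[0,\ell]$ and follow the dynamics of $X^\e$ afterwards. Under $\Qro'$, the mean of $|Y_t-\phi_i(t)|^2$ is at most $C\e$ for $t\le\ell$, by \eqref{eq:contr}, and at most $C$ for all $t$. So the relative entropy of $\Qro'$ with respect to $\Qro_{y_i}$ is at most $C\ell$, and the exponent in $\nu_i$ has mean at least $-C$. Jensen's inequality gives $|\nu_i|\ge\e^C$.
\end{proof}

\subsection{The cycles}
Let $u_1,u_2,\dots$ be the blocks of a forcing with law $\Qro_0$, each shifted to $[0,m]$. The true states and their finite memory approximations are
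\[
z_k=Y_m(z_{k-1},u_k),\qquad x_k=Y_m(0,u_k),\qquad z_0=x_0=0 .
\]
Block $k$ \emph{overflows} if $|x_k|>1/\e$. Up to the first overflow, \eqref{eq:contr} and induction give $|z_k-x_k|\le2e^{-m}/\e$. The conditional density of the next block is therefore
\begin{equation}\label{eq:mem}
\rho(z_k,u_{k+1})=\rho(x_k,u_{k+1})\exp\big(O(e^{-m}\e^{-2})\big).
\end{equation}

The algorithm draws a level $c_*$ uniformly in $[-\e\delta/2,\e\delta/2]$, and we condition on it. Fix a time step $\Delta\ge\e^C$ with $1/\Delta\in\mathbb N$ and $\Delta^{\sigma/8}\le\e^2\delta$. A time $t\in\Delta\mathbb N\cap(0,m]$ of block $k$ is \emph{flagged} if $\Phi(Y_t(x_{k-1},u_k))\ge c_*$.

Independently of everything else, declare each block $k\ge2$ \emph{blind} with probability $\delta$. A flagged time in a block that is not blind is a \emph{counted exit}. If $e^{-m}\le\e^3\delta$, then Lemma \ref{L:level}, \eqref{eq:beta} and \eqref{eq:reg} give
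\begin{equation}\label{eq:counted}
\Qro_0(\text{there is a counted exit by time }T)=(1+O(\delta))\,\theta^\e(T).
\end{equation}

A blind block $k$ receives the \emph{mark} $j\in\{1,\dots,n\}$ with probability
\[
\frac{\omega_j(x_{k-1})\,\nu_j(u_k)}{4n\,\rho(x_{k-1},u_k)} .
\]
By Lemma \ref{L:minor} these probabilities add up to at most $1/2$. Block $1$ has mark $0$, and we put $y_0=0$ and $\nu_0=\rho(0,\cdot)$.

A \emph{cycle} consists of a marked block and the unmarked blocks that follow it. Its outcome is $(j,a)$ if it has $a$ blocks and no counted exit, and the next mark is $j$. Its outcome is $\dagger$ if it has a counted exit. It \emph{fails} if, before either of these happens, it overflows or exceeds $a_{\max}$ blocks.

By Lemmas \ref{L:net} and \ref{L:minor}, given any past without overflow, one of the next two blocks is marked with probability at least $\e^C$. A block overflows with probability at most $e^{-c/\e^3}$. So we can fix $a_{\max}\le\e^{-C}$, independently of $m$, such that each cycle fails with conditional probability at most $\beta$.

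Let $p_i(\cdot)$ be the law of the outcome in the \emph{model cycle}, in which $u_1$ has density $\nu_i/|\nu_i|$ and each later block has conditional density $\rho(x_{k-1},\cdot)$. By \eqref{eq:mem}, given the earlier blocks and its mark $i$, a marked block has density $\nu_i/|\nu_i|$ up to a factor $\exp(O(e^{-m}\e^{-2}))$. Hence, whatever the past,
\begin{equation}\label{eq:model}
\text{a cycle with mark $i$ has outcome $o$ with probability }p_i(o)\exp\big(O(a_{\max}e^{-m}\e^{-2})\big).
\end{equation}

We now fix the remaining parameters:
\[
n_1=(n+1)a_{\max},\quad\delta_1=\frac\delta{n_1^2},\quad k_0=\lceil(\e\delta_1)^{-2}\rceil,\quad K_1=2k_0+\frac{2a_{\max}}{\delta_1},\quad\eta=\frac\delta{k_0n_1^2}.
\]
Then we take $m=\lceil C\ell\rceil$ so large that Lemma \ref{L:net} applies and $K_1e^{-m}\e^{-3}\le\eta$.

\begin{Lemma}\label{L:entries}
With probability $1-o(1)$, the estimator of Section \ref{S:IS}, used $\e^{-C}$ times, gives numbers $\hat p_i(o)\ge0$ such that
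\[
|\hat p_i(o)-p_i(o)|\le\eta\big(p_i(o)+p_i(\dagger)\big)+\e^{-C}\beta\qquad\text{for all $i$ and $o$.}
\]
If $T\le K_1m$, it gives $\theta^\e(T)$ with relative error $O(\delta)$.
\end{Lemma}
\begin{proof}
Given the forcing, a block is unmarked with probability $r=1-\frac\delta{4n}\sum_j\omega_j\nu_j/\rho\ge1-\delta/2$. It is unmarked and has no counted exit with probability $r^\circ=r-(1-\delta)\1\{\text{it has a flagged time}\}$. For $i\ge1$ we thus have $p_i(j,a)=\frac{\delta|\nu_j|}{4n|\nu_i|}\E f$, where
\[
f=\nu_i(u_1)\prod_{k=2}^a(\rho\,r^\circ)(x_{k-1},u_k)\ \omega_j(x_a)\prod_{k=1}^a\1\{|x_k|\le1/\e\}.
\]
Let $p_i(\dagger,t_*)$ be the probability that the first counted exit occurs at a given time $t_*$, in block $a$. It equals $\E f/|\nu_i|$, where all the factors that involve $u_a$ are replaced by
\[
(1-\delta)\,\rho_{t_*-(a-1)m}(x_{a-1},u_a)\,\1\{t_*\text{ is the first flagged time of block }a\}.
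\]
For $i=0$, the first block is treated like the later ones with $\delta=0$.

Take $y=y_i$, take $t_*=am$ for the outcome $(j,a)$, and let
\[
J=g(Y_{t_*})-g(y_i)-\int_0^{t_*}U(Y_t)dt-\1_{i\ge1}\int_0^me^{-t}\chi(Y_t-\phi_i(t))dt-C_2\chi(Y_{t_*}-y_j).
\]
For an exit the last term is omitted. Take $r_k=r(x_{k-1},u_k)$, except that $r_a=1$ for an exit. The outcome $(j,a)$ belongs to the free case and an exit belongs to the exit case. By \eqref{eq:mem} and the bound on $|z_k-x_k|$, which also hold for the path from $y_i$, condition \eqref{eq:f} is satisfied.

In the absence of overflow, $\bar f\1_{E^+}$ is at most $3$ times the integrand obtained from $f$ by allowing earlier counted exits. The cycles that this adds all have outcome $\dagger$. A regular forcing does not overflow, so \eqref{eq:reg} gives
\[
\cZ\le C\Big(\E f+\sum_{t\le t_*}p_i(\dagger,t)+\beta\Big).
\]
Apply Theorem \ref{T:mesh} with $b$ large, and sum over $t_*$ to obtain $\hat p_i(\dagger)$. The number $|\nu_i|\ge\e^C$ is the $\Qro_{y_i}$-mean of a variable in $[0,1]$, so standard Monte Carlo estimates it well enough at polynomial cost.

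If $T\le K_1m$, make the same computation with $i=0$ and no blind blocks, and sum over $t_*\le T$. The claim follows from \eqref{eq:mem} and \eqref{eq:counted}, which also holds without blind blocks.
\end{proof}

The number of cycles before time $T$ may be exponential in $1/\e$. The next lemma, proved in Appendix \ref{A:chain}, shows that the errors do not accumulate.

\begin{Lemma}\label{L:chain}
Let $\hat P$ be a Markov chain with $n_1$ states and one further, absorbing state $\dagger$. Let $(s_k)$ be an adapted process with the same states and initial state, absorbed at $\dagger$, such that
\[
\big|\Pro(s_{k+1}=s\mid\mathcal F_k)-\hat P(s_k,s)\big|\le\eta'\big(\hat P(s_k,s)+\hat P(s_k,\dagger)\big)+\beta'
\]
for all $k$ and $s$. Let $\hat\tau$ and $\tau$ be the two absorption times. For $K\ge k_0$, let $\mathsf K$ be the time of the $k_0$-th success in independent trials with success probability $k_0/K$.
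\begin{enumerate}
\item[(i)] If $k_0n_1\eta'$ is small enough, then
\[
|\Pro(\tau\le\mathsf K)-\Pro(\hat\tau\le\mathsf K)|\le Ck_0n_1\eta'\,\Pro(\hat\tau\le\mathsf K)+Cn_1K\beta' .
\]
\item[(ii)] For integers $0<K'<K''$, we have $\Pro(K'<\hat\tau\le K'')\le n_1^2\frac{K''-K'}{K'}\,\Pro(\hat\tau\le K'')$.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T:upper}]
By Lemma \ref{L:entries} we may assume that $K=T/m>K_1$. Record the cycles by a process on the $n_1$ states $(j,a)$, started at $(0,1)$. From $(j,a)$ with $a>1$ it moves to $(j,a-1)$. From $(i,1)$ it moves to the outcome of the cycle that is about to begin, a failure being recorded as $\dagger$. Its filtration reveals a whole cycle, and the next mark, in that one step.

Define $\hat P$ in the same way from the numbers $\hat p_i$, normalized so that each row sums to one. By \eqref{eq:model} and Lemma \ref{L:entries}, the hypothesis of Lemma \ref{L:chain} holds with $\eta'=Cn_1\eta$ and $\beta'=\e^{-C}\beta$. Thus $k_0n_1\eta'=O(\delta)$. The algorithm returns
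\[
\hat\theta=\Pro(\hat\tau\le\mathsf K),
\]
which it finds by solving a linear system of size $k_0n_1$.

A counted exit by time $T$ implies $\tau\le K+1$. Conversely, $\tau\le K-a_{\max}$ implies a counted exit by time $T$, unless one of the first $K$ cycles fails. Let $\mathsf K^\pm$ be defined like $\mathsf K$, with means $(1\pm3\delta_1)K$. By Chernoff's bound, each of $\mathsf K,\mathsf K^\pm$ is within $\delta_1K$ of its mean, except with probability $2e^{-c\delta_1^2k_0}\le\beta$. So the left side of \eqref{eq:counted} lies between $\Pro(\tau\le\mathsf K^-)$ and $\Pro(\tau\le\mathsf K^+)$, up to $CK\beta$.

By (i), we may replace $\tau$ by $\hat\tau$ in these two bounds. By (ii), $\Pro(\hat\tau\le K')$ varies by a factor $1+O(\delta)$ over $|K'-K|\le5\delta_1K$. Hence
\[
\hat\theta=(1+O(\delta))\,\theta^\e(T)+O(\e^{-C}T\beta).
\]
By \eqref{eq:beta} the relative error is less than $\e^\kappa$. Appendix \ref{A:disc} shows that the whole computation can be carried out at cost $(\cN/\e)^C$.
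\end{proof}

\section{The obstruction when the gaps are bounded}\label{S:lower}
We now prove Theorem \ref{T:lower}. For each $M$ we construct a nonlinearity, bounded independently of $M$, whose action is degenerate in $M$ directions that can all be seen in the state at one time. A small bump placed in any one of many locations then changes the exit probability by a large factor.

Write $x=(r,q,y)$, where $r=x_1$, $q=(x_2,x_3)$ and $y=(x_4,x_5,\dots)$. Put $\hat y_j=x_{j+3}/\lambda_{j+3}$ and $a_j=\alpha_{j+3}$. The domain is
\[
D=\{r^2+(|q|^2+|y|^2-16)_+^2<1\},
\]
which satisfies Assumption \ref{a:dom} after a smooth truncation of its defining function. Let $P$ be large and $T=MP$. The coordinates $r$ and $q$ will act as clocks, with reference motion
\begin{equation}\label{eq:clock}
r=t/T,\qquad q=\big(\sin(2\pi t/P),\,1-\cos(2\pi t/P)\big).
\end{equation}

\subsection{A degenerate control problem}
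Consider two pairings of $\{1,\dots,2M\}$. The pairing $+$ is $(1,2),(3,4),\dots$, and the pairing $-$ is $(2,3),(4,5),\dots$, with $1$ and $2M$ unpaired. Let $j^\pm$ be the smaller index in the pair of $j$, or $j$ itself if $j$ is unpaired. Fix a smooth step function $\chi_0$ that equals $0$ below $-1/2$ and $1$ above $1/2$. Let $\mathsf D(s)$ be the diagonal matrix with entries
\[
\mathsf D_j(s)=\chi_0(s)a_{j^+}+(1-\chi_0(s))a_{j^-}-a_1-1 .
\]
Then $\mathsf D_1=-1$. Since the gaps are bounded, the functions $\mathsf D_j-a_j$ are bounded in $C^2$, uniformly in $j$ and $M$.

In each half period there is an interval on which $\pm q_1\ge1/2$. During that interval we rotate every pair of the pairing $\pm$ by a right angle. The generator of these rotations is $P^{-1}\mathsf R(t/T)$, where $\mathsf R$ is a smooth skew matrix that does not depend on $P$ and has $C^2$ norm $O(M^2)$. Consider the system
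\begin{equation}\label{eq:lin}
\dot{\hat y}=\big(-\mathsf D(q_1)+P^{-1}\mathsf R(r)\big)\hat y+u_y
\end{equation}
for $\hat y_1,\dots,\hat y_{2M}$. The higher modes follow $\dot y=Ay+Bu_y$.

\begin{Lemma}\label{L:degen}
Let the clocks follow \eqref{eq:clock}. There are a function $\psi\ge0$ with $\|\psi\|_{C^2}\le1$ and a number $0<\eta\le CM^2e^{-P/4}$, with $C$ absolute, such that the solution of \eqref{eq:lin} from $0$ satisfies
\begin{equation}\label{eq:quad}
\eta\int_0^T\psi(r)\,\hat y_1^2\,dt\le\tfrac12|u_y|_2^2 .
\end{equation}
Equality holds on a space $\mathcal U$ of dimension $M$, and $u_y\mapsto y(T-1)$ is injective on $\mathcal U$.
\end{Lemma}
\begin{proof}
Let $O(t)$ be the accumulated rotation. Between rotations it is a signed permutation, and each rotation commutes with $\mathsf D$ while it is performed. So $O^\star\mathsf DO$ is always diagonal. The coordinates of $O^\star\hat y$ therefore solve uncoupled scalar equations, driven by the coordinates of $O^\star u_y$. In the second half of period $i$, the variable $\hat y_1$ equals coordinate $2i$ of $O^\star\hat y$, up to sign.

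Let $\psi_i(t/T)$ be a standard bump that is supported in the middle half of this half period and equals $1$ on its middle third. Let $\mu_i$ be the maximum of $\int\psi_i\hat y_1^2dt$ over $|u_y|_2=1$. Since $\mathsf D_1=-1$, we have $\mu_i\ge e^{P/4}$. Put
\[
\psi=cM^{-2}\sum_i\frac{\min_j\mu_j}{\mu_i}\psi_i,\qquad\eta=\frac{M^2}{2c\min_j\mu_j}.
\]
The $M$ quadratic forms depend on mutually orthogonal parts of $u_y$. This gives \eqref{eq:quad}, with equality on the span $\mathcal U$ of one maximizer for each form. Each maximizer can be taken nonnegative in the rotated frame, because the scalar equations have positive kernels. Its coordinate is then positive at time $T-1$, which proves injectivity.
\end{proof}

Fix $P$ so large that $\eta T$ is smaller than a suitable constant independent of $M$, and that $P^{-1}B\mathsf RB^{-1}$ has $C^2$ norm at most $1$. For $K\ge1$, let $\omega(s)=s^2/(1+Ks^2)$. This function is bounded in $C^2$ uniformly in $K$. The full controlled system is
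\begin{equation}\label{eq:hard}
\begin{aligned}
\dot r&=T^{-1}-\eta\lambda_1^2+\psi(r)\omega(\hat y_1)+\lambda_1u_r,\\
\dot q&=\tfrac{2\pi}P(1-q_2,q_1)+Bu_q,\\
\dot y&=Ay+\chi_1(|y|)\,\mathsf C(r,q)y+Bu_y .
\end{aligned}
\end{equation}
Here $\chi_1$ is smooth, equal to $1$ on $[0,1]$ and to $0$ above $3/2$. The matrix $\mathsf C$ is chosen so that the last equation is \eqref{eq:lin} when $|y|\le1$.

The nonlinearity of \eqref{eq:hard} is globally Lipschitz and is bounded in $C^2$ on bounded sets, uniformly in $M$ and $K$. After a cutoff outside $D$, it is an element $F$ of a fixed class $\mathscr F_\Lambda$. The cutoff does not affect exit probabilities, so we work with \eqref{eq:hard}. Put $u^*=\eta\lambda_1e_1$ and $V=\frac12|u^*|_2^2=\frac12\eta^2\lambda_1^2T$. The control $u^*$ produces \eqref{eq:clock} and exits at time $T$.

\begin{Lemma}\label{L:min}
If $K$ is large enough, every control satisfies $\frac12|u|_2^2\ge V+\eta\,(\max_{t\le T}r(t)-1)$.
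\end{Lemma}
\begin{proof}
Without control, $r$ increases. We may switch the control off after the maximum, so it suffices to treat $r(T)$. Completing the square gives
\[
\tfrac12|u|_2^2-\eta(r(T)-1)-V=\tfrac12|u-u^*|_2^2-\eta\int\psi(r)\omega(\hat y_1)dt .
\]
The last term is at most $\eta T/K\le1/K$, so we may assume $|u-u^*|_2^2\le2/K$. Write $\frac12|u-u^*|_2^2=\mathsf a+\frac12\mathsf b^2$ with $\mathsf a=\frac12|u_y|_2^2$, and let $S=\eta\int\psi(r)\hat y_1^2dt$.

In this proof, constants depend on $M$ and $P$ but not on $K$. We have $|y|\le C\sqrt{\mathsf a}\le1$ and $S\le C/K$. The clocks are within $C(\mathsf b+S)$ of \eqref{eq:clock}. Hence \eqref{eq:quad} gives $S\le(1+C(\mathsf b+S))\mathsf a$, and so
\[
\mathsf a+\tfrac12\mathsf b^2\ge S-C(\mathsf b+S)S+\tfrac12\mathsf b^2\ge S-CS^2 .
\]
On the other hand, $\eta\int\psi\le1$. Jensen's inequality and $KS\le C$ give
\[
\eta\int\psi\,\omega\,dt\le\frac S{1+KS}\le S-cKS^2 .
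\]
For large $K$ the two bounds imply the lemma.
\end{proof}

\subsection{Hiding a bump}
\begin{proof}[Proof of Theorem \ref{T:lower}]
Fix $K$ as in Lemma \ref{L:min}. Constants may now depend on $M,P,K$. Choose $C$ so that $\sup_{t\le T}|Z^{\dot w}(t)|\le C$ with probability at least $1/2$. We use Borell's inequality \cite{Bo} in the following form: with probability at least $1-e^{-I/\e}$, the path $Z^{\sqrt\e\dot w}$ is uniformly within $C\sqrt\e$ of $Z^u$ for some $u$ with $\frac12|u|_2^2\le I$.

Take $I=V-C'\sqrt\e$. Since $\eta T$ is small, the path controlled by such a $u$ has $r\ge-1/2$, $|q|\le5/2$ and $|y|\le2$. By Lemma \ref{L:min}, it has $r\le1-C'\sqrt\e/\eta$. The solution depends on $Z^u$ in a Lipschitz way, so for large $C'$ the noisy path stays in $D$. The exit probability for $F$ therefore satisfies
\begin{equation}\label{eq:up}
\theta\le\exp\big(-(V-C'\sqrt\e)/\e\big).
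\end{equation}

Let $h=\e^{1/7}$. For $u^i\in\mathcal U$, let $x^i$ be the state at time $T-1$ given by \eqref{eq:clock} and \eqref{eq:lin}. By Lemma \ref{L:degen}, we can choose $n\ge(ch^{-1/5})^M$ controls with $|u^i|_2\le h^{4/5}$ whose points $x^i$ are at least $3h$ apart. Define
\[
F^i(x)=F(x)+h^2\chi_1(2|x-x^i|/h)\,e_1 .
\]
The bumps have disjoint supports. Their first two derivatives are bounded by an absolute constant, so all $F^i$ lie in $\mathscr F_\Lambda$ after one enlargement of $\Lambda$ that is independent of $M$.

Drive the system with bump $i$ by $u=u^*+u^i-se_1$, where
\[
\eta\lambda_1Ts=\tfrac12|u^i|_2^2+c'h^3 .
\]
Then $s=O(h^{8/5})$ and $r(t)=t/T+O(h^{8/5})$. The component $y$ is within $O(h^{12/5})$ of the reference solution of \eqref{eq:lin}. So the path spends a time at least $ch$ within $h/2$ of $x^i$, and the bump adds at least $ch^3$ to $r(T)$. Equality in \eqref{eq:quad} gives $\eta\int\psi\,\omega\,dt=\frac12|u^i|_2^2+O(h^{16/5})$. For small $c'$ we conclude that
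\[
r(T)\ge1+ch^3,\qquad\tfrac12|u|_2^2=V-c'h^3+O(h^{16/5}).
\]
Since $\sqrt\e=o(h^3)$, the path still exits when $Z^u$ is perturbed by at most $C\sqrt\e$. This set of perturbations is symmetric. By the Cameron--Martin formula and Jensen's inequality, the exit probability for $F^i$ satisfies
\[
\theta^i\ge\tfrac12\exp\big(-(V-c'h^3/2)/\e\big).
\]
Comparing with \eqref{eq:up}, we find $\theta^i>4\theta$ for all $i$ when $\e$ is small.

Run an algorithm on $F$ and on $F^i$ with the same random numbers. The runs agree until a query falls in the support of bump $i$. The acceptable answers for the two inputs are disjoint, so such a query has probability at least $1/2$. Summing over $i$, the run on $F$ makes at least $n/2\ge c\,\e^{-M/35}$ queries on average. Since $M$ is arbitrary, this proves the first claim.

Finally, suppose that the $\lambda_k$ decay at most polynomially. Then $P$ can be taken to be a fixed power of $M$. Gr\"onwall's inequality costs a factor $e^{O(T)}$, and $\eta\ge e^{-O(T)}$. Each scalar equation in Lemma \ref{L:degen} decays at rate $O(M)$, so the map in that lemma has an inverse of norm $e^{O(MT)}$. The number $K$, and all the constants above together with their inverses, are bounded by fixed powers of these quantities. They are thus at most $\exp(M^{C_3})$, with $C_3$ independent of $M$. For $M=\lfloor\ell^{1/(2C_3)}\rfloor$ they are $\e^{-o(1)}$. The argument then applies unchanged and gives $n\ge\e^{-M/36}$, which proves the second claim.
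\end{proof}

\section{Conclusions and future work}\label{S:concl}
For semilinear equations with nondegenerate additive noise, the spectral gaps decide whether rare events can be simulated at polynomial cost. With unbounded gaps, the conditioned state and its adjoint stay near a finite dimensional manifold. With bounded gaps, the worst case cost is superpolynomial and at most quasi-polynomial. In both cases the cost is bounded independently of the horizon.

We do not know the exact power of $\log(1/\e)$ in the quasi-polynomial case. We also do not know whether local nonlinearities on the three-dimensional torus are hard. For scalar equations, the spatial averaging of \cite{MS} might replace the gap in Lemma \ref{L:man}. Degenerate or multiplicative noise, and nonlinearities that lose derivatives, are not covered. Finally, our families of controls are found by enumeration. An adaptive construction with a small exponent would be needed to make the scheme practical.

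\appendix
\section{Proof of Lemma \ref{L:chain}}\label{A:chain}
(i) Adjoin the number of successes to the state, and stop at $\tau\wedge\mathsf K$. There are then $k_0n_1$ transient states. For each state $s$, let $\mathcal Q_s$ be the set of probability vectors that lie entrywise between $(1-\eta')\hat P(s,\cdot)$ and $(1+\eta')\hat P(s,\cdot)$. Let $h^+$ and $h^-$ be the largest and smallest probabilities of reaching $\dagger$ before the stop, when a row may be chosen from $\mathcal Q_s$ at each step. By dynamic programming, both are attained by Markov chains on the extended states.

An absorption probability of a finite chain is a ratio of two sums, in which each term is a product of one off-diagonal transition probability for each transient state \cite[Chapter 6, Lemma 3.3]{FW}. So, at the initial state, $h^\pm=(1+O(k_0n_1\eta'))\Pro(\hat\tau\le\mathsf K)$.

The conditional law of $s_{k+1}$ is within $\ell^1$ distance $2(n_1+1)(\eta'\hat P(s_k,\dagger)+\beta')$ of $\mathcal Q_{s_k}$. To see this, move each entry into its allowed interval, and then move toward the upper or lower endpoints until the sum is one. By hypothesis, this distance is at most
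\[
Cn_1\big(\eta'\,\Pro(s_{k+1}=\dagger\mid\mathcal F_k)+\beta'\big).
\]
Up to this error in each step, $h^+$ is a supermartingale and $h^-$ is a submartingale along the process. The expected sum of the errors before the stop is at most $Cn_1(\eta'\Pro(\tau\le\mathsf K)+K\beta')$. Optional stopping proves (i).

(ii) If $\hat\tau>K'$, some state $s$ is visited at least $K'/n_1$ times. Condition on the event that $s$ is visited and $\hat\tau<\infty$. Then $\hat\tau=\tau_0+\tau_1+\dots+\tau_{N-1}$. Here the number $N$ of visits is geometric, the return times $\tau_1,\tau_2,\ldots\ge1$ are identically distributed, $\tau_0$ is the time before the first visit plus the time after the last, and all these variables are independent.

Given the $\tau_j$, the values of $N$ for which $\hat\tau\le K''$ form an interval $[1,k]$. Those for which also $\hat\tau>K'$ are among its last $K''-K'$ points. The probabilities of the values of $N$ decrease. Hence the conditional probability of $\{K'<\hat\tau\le K'',\,N\ge K'/n_1\}$ is at most $n_1(K''-K')/K'$ times that of $\{\hat\tau\le K''\}$. Sum over $s$.\qed

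\section{Discretization and cost}\label{A:disc}
We described the algorithm in terms of exact paths in $H$. It uses at most $\mathcal C=(\cN/\e)^C$ real numbers derived from such paths. We show that each can be computed with error $\epsilon$, except with probability $\epsilon$, at a cost polynomial in $1/\epsilon$ and $1/\e$. Let $\Pi^{(n)}$ project on the modes with $\alpha_k\le n$. By Assumption \ref{a:eig}, there are polynomially many of them.

\emph{The controls.} Composing the map in \eqref{eq:LP} with $\Pi^{(n)}$ preserves the contraction. By \eqref{eq:LP}, the weighted components of the exact solution outside these modes are $O(n^{-1/2})$ for $x$ and $O(e^{-n(t_*-t)/2}+n^{\gamma-1})$ for $p$. The variable $p$ enters the right side only under time integrals. So the projected exact solution solves the projected equation up to $O(n^{-c})$, and the projected equation gives the controls with error $O(\sqrt m\,n^{-c})$ in $L^2$.

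Picard iteration for this equation converges geometrically. Its integrands are piecewise H\"older continuous away from the integrable singularity at $t_*$, so each step is a quadrature of polynomial size. The projection $\pi_t$ is found by a scalar bisection. The same applies to the variant for a general spectrum. The lists in Theorem \ref{T:lib} are enumerated through their encodings. Using computed predictions for this only enlarges the constant in their definition.

\emph{The paths and weights.} We only solve for $Y$ on single blocks. The Galerkin exponential Euler scheme \cite{JK} with polynomially many steps has error $e^{Cm}n^{-c}$ there in mean square, uniformly in time. This follows from the space-time regularity of the stochastic convolution and Gr\"onwall's inequality, and $e^{Cm}$ is polynomial in $1/\e$. The same scheme computes the $y_i$ and $\phi_i$. In the Wiener integrals that define $q_k$, we replace the controls by their step function approximations. Only polynomially many Gaussian variables are used, and they are coupled with the exact noise.

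Thus the logarithms of $\rho,\nu_i,\omega_i,q_k$ are computed with small absolute error. Since $r^\circ\ge\delta/2$, every factor of $\hat I$ other than an indicator has small relative error. As $\hat I$ is a sum of products of nonnegative factors, it has small relative error too, provided the indicators are correct.

\emph{The indicators.} The samples do not depend on the uniform level $c_*$. So all comparisons with $c_*$ are decided correctly, except with probability $O(\mathcal C\epsilon/(\e\delta))$. The controls are bounded, so no sampled block comes near overflow, except with probability $\mathcal Ce^{-c/\e^3}$.

Take $\epsilon=\mathcal C^{-C}$. With probability $1-o(1)$, all the estimates in Lemma \ref{L:entries} then change by a relative error $o(\eta)$, which the proof of Theorem \ref{T:upper} absorbs. The total cost is $(\cN/\e)^C$.

\end{document}
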